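\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\SG}{{\mathfrak S}}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}
\newcommand{\ol}{\overline}
\newcommand{\BM}{{\mathrm{BM}}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title[The quantum Hitchin and Beauville-Mukai systems]
{A short proof of the equivalence of the quantum Hitchin and
Beauville-Mukai systems in the rational case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enriquez and Rubtsov showed that for rank $2$ bundles on $\PP^1$ with
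marked points, the birational equivalence of the Hitchin and
Beauville-Mukai systems admits a quantization. We give a short proof of
their theorem, for arbitrary values of the Casimir elements. The isomorphism
of quantized algebras is induced by an inclusion. The hamiltonians are
identified by letting them act on homogeneous functions of degree $1$, and
using the chain rule and Euler's identity.
\end{abstract}

\maketitle

\subsection*{Introduction}

The Hitchin system (\cite{Hitchin}) is an integrable system on the cotangent
bundle of a moduli space of bundles over a curve $C$. By \cite{Hurt,GNR},
spectral transformation identifies it birationally with a Beauville-Mukai
system on a symmetric power of $T^*C$. In \cite{ER}, Enriquez and Rubtsov
conjectured that this identification has a quantum version. Their main
result establishes this for rank $2$ bundles on $\PP^1$ with $g+3$ marked
points. It has two parts: an explicit isomorphism $A_\cX\to A_\cU$ between
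the quantized algebras (\cite{ER}, Theorem 6.1), and the fact that this
isomorphism matches the two families of hamiltonians (\cite{ER},
Theorem 6.2).

In this paper, we give a direct proof of both parts, which we state in
Section \ref{sect:1}. The algebra $A_\cU$ is a reduction of an algebra $A$ of
differential operators on the space of polynomials of degree $\leq g+2$. We
work on the slice $\Sigma$ of monic polynomials of degree $g$; as in
Sklyanin's work \cite{Skl}, the roots serve as coordinates. The proof goes as
follows:

(1) $A_\cX$ is the algebra of differential operators along $\Sigma$. It is
therefore a subalgebra of $A$, and it projects isomorphically to $A_\cU$
(Section \ref{sect:2}). So there are no relations between generators to
check.

(2) On a homogeneous function $F$ of degree $1$, the generating function of
the Hitchin hamiltonians is essentially the Hessian form of $F$. Euler's
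identity shows that on $\Sigma$ it is a polynomial of degree $<g$, and the
chain rule gives its values at the $g$ roots. Interpolating and taking
adjoints, we get the Beauville-Mukai hamiltonians (Section \ref{sect:3}).
This one computation also shows that the Hitchin hamiltonians descend to
$A_\cU$, and gives the linear relations between them.

No result of \cite{ER} or \cite{Skl} is assumed. In Section \ref{sect:4}, we
compare our proof with these and other works, and say what is borrowed from
them. The conjecture for general curves is not considered here.


\section{The quantum systems in the rational case} \label{sect:1}

We fix $g\geq 0$, distinct complex numbers $a_1,\ldots,a_{g+3}$, and arbitrary
complex numbers $C_1,\ldots,C_{g+3}$. The indices $i,j$ run over
$\{1,\ldots,g+3\}$, and $\al,\beta,k,l$ run over $\{1,\ldots,g\}$. We set
$\Pi(t)=\prod_i(t-a_i)$, and we denote by $\sigma_m$ the $m$th elementary
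symmetric function.

\subsection{The quantum Hitchin system}

Let $f_1,\ldots,f_{g+3}$ be variables, and let us set
$$
\ell_m=\sum_i a_i^m f_i,\qquad \pa_i=\pa/\pa f_i,\qquad
\Phi=\sum_i f_i\pa_i .
$$
Let $\cO$ be the local ring of $\CC[f_1,\ldots,f_{g+3}]$ at the prime ideal
$(\ell_0,\ell_1)$, and let $\mm$ be its maximal ideal. The $f_i$ and $\ell_2$
are invertible in $\cO$. Let $A=\cO[\pa_1,\ldots,\pa_{g+3}]$ be the algebra of
differential operators with coefficients in $\cO$. The elements
$$
e_i=\frac{C_i}{2f_i}-f_i\pa_i^2,\qquad h_i=-2f_i\pa_i,\qquad f_i
$$
form an $\mathfrak{sl}_2$-triple, with $e_if_i+f_ie_i+\frac12h_i^2=C_i$. The
quantum Hitchin hamiltonians are the Gaudin operators (see \cite{FFR})
\begin{equation} \label{gaudin}
H_i=\sum_{j|j\neq i}\frac{e_if_j+f_ie_j+\frac12h_ih_j}{a_i-a_j}.
\end{equation}
Let $I\subset A$ be the left ideal generated by $\ell_0$, $\ell_1$ and
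$\sum_ih_i-2=-2(\Phi+1)$. The quantized algebra of the Hitchin system is
$$
A_\cU=N/I,\qquad\text{where}\quad N=\{D\in A\mid ID\subset I\}.
$$

\subsection{The quantum Beauville-Mukai system}

Its quantized algebra is
$$
A_\cX=\big(\CC(x_1,\ldots,x_g)[y_1,\ldots,y_g]\big)^{\SG_g},
\qquad\text{where}\quad y_\al=2\Pi(x_\al)\pa_{x_\al}.
$$
Let us choose scalars $\mu_i$ such that
$$
q(t)=\sum_i\Big(\frac{C_i/2}{(t-a_i)^2}+\frac{\mu_i}{t-a_i}\Big)
$$
is $O(t^{-4})$ at infinity. This amounts to the system
\begin{equation} \label{mu}
\sum_i\mu_i=0,\qquad \sum_ia_i\mu_i=-\frac12\sum_iC_i,\qquad
\sum_ia_i^2\mu_i=-\sum_ia_iC_i,
\end{equation}
which always has solutions. Let us set
$$
T_\al=\Pi(x_\al)\big(\pa_{x_\al}^2-q(x_\al)\big),\qquad
L_\al(t)=\prod_{\beta|\beta\neq\al}\frac{t-x_\beta}{x_\al-x_\beta}.
$$
The quantum Beauville-Mukai hamiltonians $H_k^\BM\in A_\cX$ are defined by
$$
H^\BM(t)=\sum_k(-t)^{k-1}H_k^\BM=\sum_\al L_\al(t)T_\al .
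$$

\subsection{The theorem}

Let us set
$$
P(t)=\Pi(t)\sum_i\frac{f_i}{t-a_i},\qquad
s_k=\frac1{\ell_2}\sum_i f_i\,
\sigma_{k+2}(a_1,\ldots,\check a_i,\ldots,a_{g+3}).
$$
For $\phi\in\CC[t]$, we set
$$
Y[\phi]=\sum_\al(\phi/\Pi)(x_\al)y_\al,\qquad W[\phi]=\sum_iw_ih_i,
$$
where
\begin{equation} \label{w}
w_i\equiv\Res_{t=\infty}\Big(\frac{P'}{P}(t)-\frac{P'}{P}(a_i)\Big)
\frac{\phi(t)dt}{t-a_i}\pmod \mm .
\end{equation}
The residue is computed over the field $\cO/\mm$, and its lifts $w_i\in\cO$
are required to satisfy
\begin{equation} \label{lift}
[\ell_0,W[\phi]]=0,\qquad [\ell_1,W[\phi]]\in\cO\ell_0 .
\end{equation}
All algebras are filtered by the order of differential operators.

\begin{thm} \label{main} (see \cite{ER})
1) Lifts satisfying (\ref{lift}) exist. For any of them, $W[\phi]$ belongs to
$N$, and its class in $A_\cU$ depends only on $\phi$. There is a unique algebra
isomorphism $\La:A_\cX\to A_\cU$ such that
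$$
\La(\sigma_k(x_1,\ldots,x_g))=s_k,\qquad \La(Y[\phi])=W[\phi].
$$
It is an isomorphism of filtered algebras, quantizing the spectral
transformation.

2) The $H_i$ belong to $N$, and we have
\begin{equation} \label{identity}
\La(H^\BM(t))=\Pi(t)\sum_i\frac{H_i-\mu_i}{t-a_i}
\end{equation}
in $A_\cU[t]$. In particular, $H_i=\mu_i+\La(H^\BM(a_i))/\Pi'(a_i)$. The
families $(H_k^\BM)$ of $A_\cX$ and $(H_i)$ of $A_\cU$ are commutative.
\end{thm}

The case treated in \cite{ER} is $\mu_1=\cdots=\mu_{g+3}=0$; see Section
\ref{sect:conv} for a comparison of conventions.


\section{An isomorphism of quantized algebras} \label{sect:2}

In this section, we prove part 1) of Theorem \ref{main}.

\subsection{The inclusion $A_\cX\subset A$}

The map $(f_i)\mapsto P$ identifies $\CC^{g+3}$ with the space of polynomials
of degree $\leq g+2$; its inverse is $f_i=P(a_i)/\Pi'(a_i)$. Since
$P(t)=\Pi(t)\sum_{m\geq0}\ell_mt^{-m-1}$, the three top coefficients of $P$ are
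related to $\ell_0,\ell_1,\ell_2$ by a unitriangular matrix. The coefficient of
$t^{g-k}$ is $(-1)^k\ell_2s_k$. So
$$
u=\ell_0/\ell_2,\qquad v=\ell_1/\ell_2,\qquad r=\ell_2,\qquad
s=(s_1,\ldots,s_g)
$$
are coordinates on $\{\ell_2\neq0\}$. We have $\mm=(u,v)$,
$\cO=\mm\oplus\CC(r,s)$ and $\Phi=r\pa_r$.

The slice $\Sigma=\{u=v=0,\ r=1\}$ consists of the monic polynomials of degree
$g$. If $F\in\cO$ is homogeneous, we denote by $\ol F\in\CC(s)$ its restriction
to $\Sigma$; it is zero iff $F\in\mm$. On $\Sigma$, let us write
$P(t)=\prod_\al(t-x_\al)$. Then $s_k=\sigma_k(x_1,\ldots,x_g)$, and
\begin{equation} \label{affine}
\ol f_i=\frac{\prod_\al(a_i-x_\al)}{\Pi'(a_i)},\qquad
\frac{\pa\ol f_i}{\pa x_\al}=\frac{\ol f_i}{x_\al-a_i},\qquad
\frac{\pa^2\ol f_i}{\pa x_\al^2}=0 .
\end{equation}

The $\pa_{s_k}$ form a commuting, $\SG_g$-invariant basis of the derivations of
$\CC(x_1,\ldots,x_g)$. An operator written in terms of them is invariant iff
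its coefficients are. Therefore
$$
A_\cX=\CC(s)[\pa_{s_1},\ldots,\pa_{s_g}].
$$
Using the coordinates $(u,v,r,s)$, we view $A_\cX$ as a subalgebra of $A$.

\subsection{Computation of the reduction}

Set $E=\Phi+1$. Any $D\in A$ is uniquely written as
\begin{equation} \label{normal}
D=\sum_{\gamma,m}\pa^\gamma\circ c_{\gamma,m}\circ E^m,\qquad
c_{\gamma,m}\in\cO,
\end{equation}
where $\pa^\gamma$ runs over the monomials in
$\pa_u,\pa_v,\pa_{s_1},\ldots,\pa_{s_g}$. Since $I=Au+Av+AE$ and $E$ commutes
with $u$ and $v$, we have
\begin{equation} \label{criterion}
D\in I\iff c_{\gamma,0}\in\mm\ \text{ for all }\gamma .
\end{equation}

\begin{lemma} \label{lemma:N}
We have $N=I\oplus A_\cX$.
\end{lemma}

{\em Proof.} By (\ref{criterion}), $A=I\oplus M$, where
$M=\bigoplus_\gamma\pa^\gamma\circ\CC(r,s)$. Clearly $I\subset N$. An element
$D$ of $M$ lies in $N$ iff $[u,D]$, $[v,D]$ and $[E,D]$ lie in $I$. These
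commutators belong to $M$, so the condition is that they vanish. This means
that $D$ does not involve $\pa_u$, $\pa_v$ or $r$.
\hfill\qed\medskip

So the inclusion $A_\cX\subset N$ induces an algebra isomorphism
$\La:A_\cX\to A_\cU$, taking $\sigma_k(x_1,\ldots,x_g)$ to $s_k$. It identifies
the filtrations, because the projection $A\to M$ does not raise the order.

\subsection{The image of $Y[\phi]$} \label{sect:Y}

As an element of $A$, $Y[\phi]=2\sum_\al\phi(x_\al)\pa_{x_\al}$ is a vector
field. So it is equal to $\sum_iw_ih_i$, where $w_i=-Y[\phi](f_i)/(2f_i)$. By
(\ref{affine}),
\begin{equation} \label{wbar}
\ol w_i=-\sum_\al\frac{\phi(x_\al)}{x_\al-a_i}.
\end{equation}
On the other hand, we have on $\Sigma$
$$
\frac1{t-a_i}\Big(\frac{P'}{P}(t)-\frac{P'}{P}(a_i)\Big)
=\sum_\al\frac1{(t-x_\al)(x_\al-a_i)} .
$$
So the two sides of (\ref{w}) agree on $\Sigma$, and (\ref{w}) holds since they
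are homogeneous of degree $0$. Moreover, $Y[\phi]$ commutes with $\ell_0=ru$
and $\ell_1=rv$. So $Y[\phi]$ is itself a possible choice of $W[\phi]$.

Any other choice differs from it by a vector field $\xi$. In the linear
coordinates $\ell_0,\ldots,\ell_{g+2}$, we have $\xi=\sum_mc_m\pa_{\ell_m}$,
with $c_m\in\mm$, $c_0=0$ and $c_1\in\cO\ell_0$. Then each $\pa c_m/\pa\ell_m$
is in $\mm$, so
$\xi=\sum_m(\pa_{\ell_m}\circ c_m-\pa c_m/\pa\ell_m)\in A\mm\subset I$.
Therefore $W[\phi]\in N$ and $\La(Y[\phi])=W[\phi]$ for any choice.

The uniqueness of $\La$ follows from the fact that $Y[1],\ldots,Y[t^{g-1}]$ form
a basis of the derivations of $\CC(s)$ (Vandermonde determinant).

\subsection{The classical limit}

The classical Hitchin algebra is the reduction of $\gr(A)$ with respect to the
ideal generated by the symbols of $u,v,E$, i.e., the quotient by this ideal of
its Poisson normalizer. The proof of Lemma \ref{lemma:N}, with Poisson brackets
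in place of commutators, shows that $\gr(A_\cX)$ projects isomorphically to this
reduction. So $A_\cU$ quantizes it. By (\ref{wbar}), the Poisson isomorphism
$\gr(\La)$ is given by
$$
P(x_\al)=0,\qquad y_\al=-\Pi(x_\al)\sum_i\frac{h_i}{x_\al-a_i},
$$
where operators stand for their symbols. These are the formulas defining the
spectral transformation. This proves part 1) of Theorem \ref{main}.
\hfill\qed


\section{An isomorphism of quantum integrable systems} \label{sect:3}

Let us set
$$
H(t)=\Pi(t)\sum_i\frac{H_i-\mu_i}{t-a_i}\in A[t].
$$
We will show that $H(t)-H^\BM(t)$ has its coefficients in $I$.

\subsection{Action on homogeneous functions}

\begin{prop} \label{prop:key}
If $F\in\cO$ is homogeneous of degree $1$, then
$\ol{H(t)F}=H^\BM(t)\ol F$.
\end{prop}

{\em Proof.} Set $\Omega_{ij}=f_if_j\pa_i\pa_j+f_ie_j$. Then
$\Omega_{ii}=C_i/2$, and for $i\neq j$, $\Omega_{ij}+\Omega_{ji}$ is the
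numerator in (\ref{gaudin}). Decomposing
$\sum_{i,j}\Omega_{ij}/((t-a_i)(t-a_j))$ into partial fractions, we get
\begin{equation} \label{hessian}
\frac{H(t)F}{\Pi(t)}
=\sum_{i,j}\frac{f_i}{t-a_i}\frac{f_j}{t-a_j}\,\pa_i\pa_jF
+\frac{P(t)}{\Pi(t)}\sum_j\frac{e_jF}{t-a_j}-q(t)F .
\end{equation}
We restrict this identity to $\Sigma$.

Let first $t\to\infty$. Euler's identity gives $\sum_if_i\pa_i\pa_jF=0$. So in
the first sum, each $f_i/(t-a_i)$ may be replaced by
$f_i/(t-a_i)-f_i/t=O(t^{-2})$. Moreover, $P(t)/\Pi(t)=O(t^{-3})$. So the three
terms of (\ref{hessian}) are $O(t^{-4})$, and the polynomial $\ol{H(t)F}$ has
degree $<g$.

Let now $t=x_\al$. The second term vanishes. By (\ref{affine}) and the chain
rule, the first term is $\pa_{x_\al}^2\ol F$. So the value of $\ol{H(t)F}$ at
$x_\al$ is $T_\al\ol F$. By Lagrange interpolation,
$\ol{H(t)F}=\sum_\al L_\al(t)T_\al\ol F$.
\hfill\qed\medskip

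\subsection{Formal adjoints}

Recall that the formal adjoint with respect to a volume form
$\nu\,dz_1\cdots dz_n$ is the anti-involution which fixes the functions and
takes $\pa_{z_m}$ to $-\nu^{-1}\circ\pa_{z_m}\circ\nu$. It does not depend on
the coordinates, and does not change if the form is multiplied by a constant.

Set $\rho=\prod_i(f_i/r)$; this is a unit of $\cO$, independent of $r$. We
denote by $*$ the adjoint on $A$, and by $\dagger$ the adjoint on $\Sigma$, with
respect to the forms
$$
\prod_i\frac{df_i}{f_i}=\mathrm{const}\cdot\frac{du\,dv\,dr\,ds}{r\rho}
\qquad\text{and}\qquad
\frac{ds}{\ol\rho}=\mathrm{const}\cdot\nu\,dx .
$$
By (\ref{affine}), we may take
$\nu=\prod_{\al<\beta}(x_\al-x_\beta)/\prod_\al\Pi(x_\al)$. We have
$\pa_{s_k}^*=-\rho\circ\pa_{s_k}\circ\rho^{-1}$ and
$\pa_{s_k}^\dagger=-\ol\rho\circ\pa_{s_k}\circ\ol\rho^{-1}$, therefore
\begin{equation} \label{compat}
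\ol{B^*F}=B^\dagger\ol F\qquad
\text{for $B\in A_\cX$ and homogeneous $F\in\cO$.}
\end{equation}

\begin{lemma} \label{lemma:adj}
We have $H(t)^*=H(t)$ and $H^\BM(t)^\dagger=H^\BM(t)$.
\end{lemma}

{\em Proof.} Since $\pa_i^*=-f_i\circ\pa_i\circ f_i^{-1}$, we have $e_i^*=e_i$
and $h_i^*=-h_i$, so $H_i^*=H_i$. The function $\nu L_\al(t)\Pi(x_\al)$ does not
depend on $x_\al$, so $L_\al(t)\Pi(x_\al)\pa_{x_\al}^2$ is fixed by $\dagger$.
\hfill\qed\medskip

\subsection{End of the proof of Theorem \ref{main}}

Let $D$ be a coefficient of $H(t)-H^\BM(t)$. By Proposition \ref{prop:key},
(\ref{compat}) and Lemma \ref{lemma:adj}, we have $\ol{D^*F}=0$ for any
homogeneous $F\in\cO$ of degree $1$.

Let us write $D$ in the form (\ref{normal}). As $D$ commutes with $\Phi$, the
$c_{\gamma,m}$ are homogeneous of degree $0$. Take $F=r\rho G$, where $G$ is a
monomial in $u,v,s$. Since $E^*=1-\Phi$ kills the functions of degree $1$, only
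the terms with $m=0$ contribute to $D^*F$, and we get
$$
\sum_\gamma(-1)^{|\gamma|}\,\ol{c_{\gamma,0}}\cdot\ol{\pa^\gamma G}=0 .
$$
Taking for $G$ the monomial with exponent $\gamma$, we find by induction on
$|\gamma|$ that all the $\ol{c_{\gamma,0}}$ vanish. So $D\in I$ by
(\ref{criterion}).

It follows that $H(t)$ has its coefficients in $I\oplus A_\cX=N$, that
$H_i=\mu_i+H(a_i)/\Pi'(a_i)$ belongs to $N$, and that (\ref{identity}) holds.

The commutativity is well-known (\cite{ER:Duke,BT}); we include a proof. We
have $T_\al=\sum_k(-x_\al)^{k-1}H_k^\BM$. If $\al\neq\beta$, then $T_\al$
commutes with $x_\beta$ and $T_\beta$, so
$$
0=[T_\al,T_\beta]=\sum_{k,l}(-x_\al)^{k-1}(-x_\beta)^{l-1}[H_k^\BM,H_l^\BM].
$$
The last sum also vanishes for $\al=\beta$, by antisymmetry. Inverting the
Vandermonde matrix, we get $[H_k^\BM,H_l^\BM]=0$. By (\ref{identity}), the $H_i$
then commute in $A_\cU$. \hfill\qed


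\section{Relation with the works of Enriquez-Rubtsov and Sklyanin}
\label{sect:4}

\subsection{The statement of Enriquez and Rubtsov} \label{sect:conv}

We refer to the arXiv version of \cite{ER}, where the quantum objects carry
hats. Our formulas differ from the printed ones in the following points.

(a) The sign of $C_i$ in $e_i$ is changed, so that the Casimir element has the
announced value $C_i$.

(b) The symbol of the operator $\widehat T$ printed in Section 6.6 of
\cite{ER} is not proportional to the classical function $y^2/\Pi(x)$. When
$\mu_i=0$, our $T_\al$ is $\Pi(x_\al)$ times the operator produced by the
computation which closes Section 6.7 there. This correction is forced, since
$\La$ is unique and (\ref{identity}) determines $T_\al$.

(c) The hypothesis $\sum_iC_i=\sum_ia_iC_i$ of Theorem 6.2 should be read as
the vanishing of both sums. Indeed, (\ref{identity}) shows that the classes of
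the $H_i$ satisfy the same relations (\ref{mu}) as the $\mu_i$. So
$\Pi(t)\sum_iH_i/(t-a_i)$ has degree $<g$ only if both sums vanish. In that case
we may take $\mu_i=0$.

(d) The lifts $w_i$ are left implicit in \cite{ER}; the relations (\ref{lift})
are those used in the proof of Theorem 6.1. Some condition is needed, because
$u\pa_u\equiv-1$ modulo $I$. Our sign for $y_\al$ is that of Section 6.7 of
\cite{ER}; the opposite sign is used in Section 2.3.

Finally, \cite{ER} contains a second description of $A_\cU$, as
$N^0/(I^0+N^0\Phi)$. Here $A^0$ is the degree $0$ part of $A$,
$I^0=A^0u+A^0v$, and $N^0=\{D\in A^0\mid I^0D\subset I^0\}$. The proof of
Lemma \ref{lemma:N}, using only the commutators with $u$ and $v$, gives
$N^0=I^0\oplus A_\cX[\Phi]$. So $A_\cX$ projects isomorphically to this quotient
too, and Section \ref{sect:Y} applies to it, with lifts of degree $0$.

\subsection{The earlier proofs}

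In \cite{ER}, $\La$ is defined on generators. The relations are checked at the
Poisson level, by computing the brackets of generating series in a ringed Lie
algebra, and then carried over to commutators. A second computation shows that
the $H_i$ lie in $N$ and gives their linear relations. A third one, made in an
auxiliary algebra containing the roots $x_\al$, is Sklyanin's substitution of an
operator for $t$, in which the ordering terms must be shown to cancel.

The use of the roots of $P$ as coordinates, and the resulting separated
operators, are due to Sklyanin (\cite{Skl}); see \cite{Frenkel,Stoy,MTV} for
accounts in terms of differential operators. These accounts concern the Gaudin
model before reduction. Their change of variables involves $g+2$ roots and is
defined for $\ell_0\neq0$, so it degenerates on the locus $\ell_0=\ell_1=0$
where $A_\cU$ is defined. The case of bundles of degree $0$ is treated in
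\cite{EFR}, using distributions supported on $\ell_0=0$.

\subsection{Relation with the present proof}

The evaluation at $t=x_\al$ in Proposition \ref{prop:key} is a form of
Sklyanin's separation identity. The second formula of (\ref{affine}) and the
conditions (\ref{mu}) can be found in \cite{EFR}, and interpolation at the roots
is used in \cite{ER,MTV}.

What we add is the inclusion $A_\cX\subset A$, and the idea of testing the
hamiltonians on homogeneous functions of degree $1$, restricted to $\Sigma$. The
inclusion makes the first of the above computations unnecessary. The test
functions replace the other two by the evaluations of (\ref{hessian}) at
$\infty$ and at $x_\al$. As (\ref{hessian}) is an identity between functions, no
ordering terms arise, and the commutation relations of $\mathfrak{sl}_2$ are
never used. This also explains the constant in the constraint $\sum_ih_i=2$: the
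adjoint constraint is $\Phi=1$, and $1$ is the degree for which the Euler field
lies in the kernel of the Hessian.


\end{document}
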